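\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\sgn{\mathrm{sgn}}
\def\SL{\mathrm{SL}}

\begin{document}
\title{Nodal Domains of Quantum Cat Maps, Exponential Sums and SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the percolation model for nodal domains in individual
eigenvectors of quantum cat maps, with no random matrix assumption.
Let the inverse Planck constant $N$ be prime. For every real Hecke
eigenvector outside a space of dimension at most four, the signs at
$k$ sites near a random point are independent up to an error
$C^kN^{-1/5}$. Consequently the number of nodal domains of each sign
is $n_cN^2+O(N^2/\log N)$, where $n_c$ is the cluster density of
critical percolation, and their areas have the percolation exponent.
Cardy's formula holds, and the nodal lines converge to ${\rm SLE}_6$,
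in windows of side up to $(\log N)^{4/7-\epsilon}$. For a positive
proportion of primes, typical vectors in each eigenspace obey these
last two laws in windows of side up to $N^{1/4-\epsilon}$.
\end{abstract}
\maketitle

A basic question in quantum chaos is how far a single eigenfunction
of a deterministic system resembles a random function. When the
eigenfunction is real, a demanding test is provided by its {\it nodal
domains}, the maximal connected sets on which it has constant sign.
Their number and shape depend on the joint behaviour of the
eigenfunction at many points.

Blum, Gnutzmann and Smilansky \cite{BGS1} proposed the nodal count as
a signature of chaos. Bogomolny and Schmit \cite{BS} argued that in
chaotic systems it is governed by critical percolation. Keating,
Marklof and Williams \cite{KMW} gave this idea a particularly clean
form for quantum maps with two degrees of freedom. If the eigenvectors
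are distributed like those of a random matrix, as the
Bohigas-Giannoni-Schmit conjecture \cite{BGS} suggests, then their
signs form {\it site percolation on a triangular lattice}. They tested
the resulting predictions numerically for perturbed cat maps,
including Cardy's crossing formula and the description of nodal lines
by Schramm-Loewner Evolution (SLE). They later found that the model
also fits the unperturbed cat map \cite{KMW2}. This is surprising,
because that map is known to violate the random matrix hypothesis
\cite{Keating91}.

Rigorous results have been of a different kind. Asymptotic nodal
counts are known for random waves \cite{NS} and for certain
eigenfunctions of the flat torus \cite{Bourgain,BW}, which is
integrable. For arithmetic hyperbolic surfaces there are lower bounds
well below the predicted order \cite{GRS,JJ}. For cat maps the closest
work is that of Kurlberg and Rudnick \cite{KR2} and Katz \cite{Katz}.
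With one degree of freedom and at split primes, they determined the
value distribution of a Hecke eigenvector at one site, and proved that
different eigenvectors are independent. To our knowledge neither the
percolation count nor convergence to ${\rm SLE}_6$ has been proved for
the eigenvectors of a quantized chaotic map.

Our aim here is to prove both for the cat maps. We replace the random
matrix hypothesis of \cite{KMW} by a theorem about individual
eigenvectors, and so explain the observation in \cite{KMW2}. As in
Bourgain's work \cite{Bourgain}, probability enters through the
position of the window in which the eigenvector is viewed.

We find that time-reversal symmetry makes the components of a Hecke
eigenvector into traces of $\mathrm{SU}(2)$ matrices, or products of
such traces, and that the matrices at different sites equidistribute
independently. A multiscale expansion passes from the matrices to the
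signs with a power saving that does not deteriorate as the number of
sites grows. This allows us to examine of order $\log N$ signs at
once, which is optimal. The laws we obtain for the number and areas of
the nodal domains concern the whole torus. Those involving conformal
invariance concern growing windows. We do not treat the perturbed
maps.

The maps we consider are hyperbolic integer symplectic matrices $A$,
acting on the $2L$-dimensional torus, that are inverted by reversing
the momenta. They have the form
\begin{equation}
A=\begin{pmatrix}a&b\\c&a^T\end{pmatrix},\quad
ab=ba^T,\quad bc=a^2-1,
\end{equation}
with $b$ and $c$ symmetric. We take $L=2$ unless stated otherwise. We
assume that the degrees of freedom are coupled, in the sense that the
characteristic polynomial of $a$ is irreducible over $\mathbb Q$.
Throughout, $N\ge7$ is a prime dividing neither the discriminant of
this polynomial nor $\det(a^2-1)$. For the matrix used in \cite{KMW}
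these two numbers are $32$ and $17$.

Wave functions live on the sites $Q\in(\mathbb Z/N)^L$. The quantum
map \cite{HB,Kelmer} is
\begin{equation}
U(Q,Q')\propto\exp(2\pi iS(Q,Q')/N),
\end{equation}
where $2S=Q\cdot b^{-1}aQ-2Q\cdot b^{-1}Q'+Q'\cdot b^{-1}aQ'$ modulo
$N$. For a real eigenvector $\psi$ let $\sigma(Q)=\pm1$ be its sign,
assigned arbitrarily where $\psi$ vanishes. Following \cite{KMW}, we
call two sites adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or
$\pm(1,-1)$. We draw $Q$ at the point $Q_1+Q_2e^{i\pi/3}$, so that the
triangles are equilateral. Percolation means independent fair signs on
this lattice. The symbols $\Prob$ and $\E$ refer to a uniformly chosen
site.

We first reduce $U$ to one degree of freedom over a finite field. The
ring $K=\mathbb F_N[a]$ is either a field with $N^2$ elements or a
product of two fields with $N$ elements. Choose a cyclic vector $w$
for $a$ modulo $N$, and label the sites as $Q=xw$ with $x\in K$. Put
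$e(x)=\exp(2\pi i\,w\cdot b^{-1}xw/N)$. This additive character is
nontrivial on each field factor, because $b^{-1}$ is nondegenerate.
Since $a^Tb^{-1}=b^{-1}a$, the kernel of $U$ becomes a multiple of
$e((ax^2-2xy+ay^2)/2)$, which is a product over the field factors.

Let $F$ be one such factor, with $q$ elements and quadratic character
$\eta$. The Weil representation of $\SL_2(F)$ \cite{Gerardin} has
kernel
\begin{equation}
W_g(x,y)=\frac{\gamma\,\eta(g_{12})}{\sqrt q}\,
e\Big(\frac{g_{22}x^2-2xy+g_{11}y^2}{2g_{12}}\Big)\label{weil}
\end{equation}
for $g_{12}\ne0$, where $\gamma$ is a fixed phase. The matrix
$\mathrm{diag}(t,t^{-1})$ sends $f(x)$ to $\eta(t)f(x/t)$. Put
$\Delta=a^2-1$. Up to a phase, the corresponding factor of $U$
represents the element $u=a$, $v=1$ of the cyclic group
\begin{equation}
T=\Big\{\begin{pmatrix}u&v\\\Delta v&u\end{pmatrix}:
u^2-\Delta v^2=1\Big\}.
\end{equation}
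The product of these groups over the factors is the centralizer of $A$
modulo $N$. Its joint eigenvectors are the {\it Hecke eigenvectors} of
\cite{KR1,Kelmer}, and they furnish an eigenbasis of $U$. The
reduction to $\SL_2$ is known \cite{Kelmer}. What matters here is that
time-reversal symmetry makes it a linear relabelling of the sites.

The multiplicities are standard \cite{Gerardin,Kelmer}. The character
of $T$ of order two, which we call quadratic, occurs twice in $W$ if
$\Delta$ is a square in $F$, and otherwise not at all. Every other
character occurs exactly once. The operators representing $T$ are
symmetric and unitary, so their joint eigenspaces have real bases. A
Hecke eigenvector has one character for each field factor. We call it
{\it exceptional} if all of these are quadratic, and {\it regular} if
none is. The exceptional vectors lie in a space of dimension at most
four.

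{\it Theorem 1. There are an absolute constant $C$ and a constant
$c_A>0$ with the following property. For every real non-exceptional
Hecke eigenvector, all distinct $h_1,\dots,h_k\in\mathbb Z^2$ with
$|h_i|\le c_A\sqrt N$, and all signs $s_1,\dots,s_k$,}
\begin{equation}
\big|\Prob\big(\sigma(Q+h_i)=s_i\ \forall i\big)-2^{-k}\big|
\le C^kN^{-1/5}.\label{main}
\end{equation}

Thus the sign patterns are equidistributed for $k$ up to a constant
times $\log N$. Only the constant could be improved, since a fixed
vector displays at most $N^2$ patterns. The coupling assumption cannot
simply be dropped: for a product $f(Q_1)g(Q_2)$ the four signs around
a unit square multiply to $+1$, zeros aside.

The proof has two steps. The first concerns a single field $F$. Write
$X_m(\theta)=\sin((m+1)\theta)/\sin\theta$.

{\it Lemma 1. For each non-quadratic character $\chi$ of $T$ there are
angles $\theta_\chi(x)\in[0,\pi]$ such that any real eigenfunction
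with character $\chi$ is a nonzero multiple of $2\cos\theta_\chi(x)$,
except at two or fewer points $x\in F$. For distinct pairs
$(\chi_i,h_i)$ with $h_i\in F$, and integers $m_i\ge0$ not all zero,}
\begin{equation}
\Big|\E\prod_iX_{m_i}\big(\theta_{\chi_i}(x+h_i)\big)\Big|
\le q^{-1/2}\prod_i(m_i+1).\label{weyl}
\end{equation}

When $q$ is prime, $\Delta$ is a square and there are no shifts, this
equidistribution is due to Katz \cite{Katz}. We treat shifts by the
method used for Kloosterman sums in \cite{FMRS} and developed in
\cite{FKM}. We treat non-square $\Delta$ by passing to a field in
which $T$ splits, as Gurevich and Hadani did for matrix elements
\cite{GH}.

We use three facts about lisse $\ell$-adic sheaves on the affine line
over $F$. (a) Suppose that such a sheaf has rank $d$, is pure of
weight zero, is geometrically irreducible and nontrivial, and has
slopes at most $2$ at infinity. Then the sum of its traces over $F$
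has modulus at most $d\sqrt q$. This is Deligne's theorem
\cite{Deligne} together with $\dim H^1_c=\mathrm{Swan}_\infty-d\le d$.
(b) A geometric monodromy group on the affine line has no nontrivial
finite quotient of order prime to the characteristic $N$. (c) If $k$
sheaves of rank two have geometric monodromy $\SL_2$, and no two are
geometrically isomorphic up to a rank one twist, then their sum has
geometric monodromy $\SL_2^k$. This is the Goursat-Kolchin-Ribet
criterion \cite[1.8.2]{ESDE}.

Suppose first that $\Delta=\delta^2$ in $F$. Then $t=u+\delta v$
identifies $T$ with $F^*$, and $T$ is diagonalized by the matrix with
columns $(1,\delta)$ and $(-1/(2\delta),1/2)$. By (\ref{weil}), the
eigenfunction with character $\chi$ is
\begin{equation}
f_\mu(x)=\sum_{z\ne0}\mu(z)\,e\big(-\delta(z^2-2xz+x^2/2)\big),
\label{fmu}
\end{equation}
where $\mu=\eta\bar\chi$ is nontrivial. It satisfies
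$\sum|f_\mu|^2=q(q-1)$. In the same way, the quadratic eigenspace is
spanned by $e(\pm\delta x^2/2)$.

Apart from a quadratic phase, (\ref{fmu}) is the Fourier transform of
$\mu(z)e(-\delta z^2)$. Hence $-f_\mu$ is the trace function of a
sheaf $\mathcal H$ that is lisse of rank two on the affine line,
geometrically irreducible, pure of weight one, and of slopes at most
$2$ \cite{Katz}, \cite[Ch.~7]{ESDE}.

The identity component of its geometric monodromy group is semisimple
\cite[1.3.9]{Deligne}, so that group is finite or contains $\SL_2$. In
the finite case its projective image would be dihedral, $A_4$, $S_4$
or $A_5$, contrary to (b) since $N\ge7$. Next, over every extension of
$F$ the sum (\ref{fmu}) is a multiple of a real function, by
multiplicity one. The orthogonality relations for trace functions then
show that $\mathcal H$ is geometrically self-dual. Its determinant
therefore has geometric order at most two, and is geometrically
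trivial by (b). A constant twist $\mathcal F$ of $\mathcal H$ thus has
weight zero, trivial determinant and geometric monodromy $\SL_2$. We
write its traces as $2\cos\theta_\chi(x)$.

Suppose now that $\Delta$ is not a square. Let $f$ be the real
eigenfunction, and fix $y$ with $f(y)\ne0$. The projector onto $f$ is
$|T|^{-1}\sum_t\bar\chi(t)W_t$. For $x\ne\pm y$ the terms $t=\pm1$ do
not contribute to its kernel, so $f(x)$ is a constant multiple of
\begin{equation}
J(x)=\sum_{t\in T,\,t\ne\pm1}\bar\chi(t)\eta(v)\,
e\Big(\frac{u(x^2+y^2)-2xy}{2v}\Big).
\end{equation}
This is a sum over a conic with four geometric punctures. The phase
has simple poles at $t=\pm1$ and is regular at the other two
punctures. The Swan conductors are thus independent of $x$, so $-J$ is
the trace function of a sheaf $\mathcal G$ that is lisse of rank four
on $x\ne\pm y$ \cite{Laumon}. Replace $\mathcal G$ by its
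semisimplification.

Over $F'=F(\sqrt\Delta)$, with $\chi$ extended by the norm and $e$ by
the trace, we are in the previous case. The norm $T(F')\to T(F)$ is
onto, so $\mu$ is nontrivial and determines $\chi$. For $x\ne\pm y$ we
claim that, over every extension of $F'$,
\begin{equation}
f_\mu(x)\overline{f_\mu(y)}=J(x)\sum_ze(z^2).\label{product}
\end{equation}
Indeed, write the summation variables on the left as $tz$ and $z$. We
may include $z=0$, since $\sum\mu(t)=0$. The terms $t=\pm1$ then
vanish. For other $t$ the sum over $z$ is a Gauss sum, equal to
$\sum_ze(z^2)$ times
\[
\eta\big(-\delta(t^2-1)\big)\,
e\Big(\frac{\delta(xt-y)^2}{t^2-1}-\frac{\delta(x^2-y^2)}2\Big).
\]
Substituting $t^2-1=2\delta vt$ and $t^2+1=2ut$, and noting that $-2$
is a square in $F'$, gives (\ref{product}).

By (\ref{product}) and the Chebotarev density theorem, $\mathcal G$ is
geometrically $\mathcal H\oplus\mathcal H$. Its arithmetic monodromy
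over $F$ therefore normalizes $\SL_2\otimes1$, and so lies in
$\SL_2\otimes\mathrm{GL}_2$. Write the image of an element of degree
one as $g\otimes V$, and divide the representation by
$1\otimes V^{\deg}$. This leaves a sheaf $\mathcal F$ over $F$, of
rank two and trivial determinant, that is geometrically $\mathcal H$.
In particular $\mathcal F$ is lisse on the whole line and pure of
weight zero. Writing its traces as $2\cos\theta_\chi$, we have
$-J=2\cos\theta_\chi\,\mathrm{tr}\,V$. The multiple is nonzero, for
otherwise $f$ would be supported on two points, and (\ref{weil}) would
give $\max|f|\le2q^{-1/2}\max|f|$.

It remains to check, in both cases, the hypothesis of (c) for the
shifted sheaves. A twist relating two of them has order at most two,
by taking determinants, and so is geometrically trivial by (b). A
geometric isomorphism would make the corresponding functions
$f_\mu(x+h)$ proportional, over a field containing $\delta$. Shifting
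$z$ by $h/2$ shows that $f_\mu(x+h)$ is given by the invertible
transform in (\ref{fmu}), summed over all $z$, with $\mu(z)$ replaced
by
\[
\mu(z+h/2)\,e\big(\delta(hz+h^2/4)\big),\qquad\mu(0)=0.
\]
The unique zero of this function determines $h$, and its ratios then
determine $\mu$. So (c) applies, and the tensor product of the $m_i$th
symmetric powers is geometrically irreducible and nontrivial. Its
slopes are at most $2$, and (a) gives (\ref{weyl}). This proves
Lemma~1.

The second step is to pass to the signs. Approximating each sign by a
polynomial of the same degree gives a saving of only $q^{-O(1/k)}$. We
instead limit the {\it product} of the degrees, in the spirit of
Smolyak's quadrature rules \cite{Smolyak}.

{\it Lemma 2. Let $f$ be a real eigenfunction with non-quadratic
character. Then $\Prob(f=0)\le19q^{-1/4}$, and for distinct
$h_1,\dots,h_k\in F$,}
\begin{equation}
\Big|\E\prod_{i=1}^k\sgn f(x+h_i)\Big|
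\le3\cdot98^kq^{-1/5}+\frac{2k}q.\label{bias}
\end{equation}

For $P=\sum p_mX_m$ put $\|P\|=\sum(m+1)|p_m|$ and
$\langle P\rangle=p_0=\frac2\pi\int_0^\pi P\sin^2\theta\,d\theta$.
With $\theta_i=\theta_\chi(x+h_i)$, (\ref{weyl}) gives
\begin{equation}
\Big|\E\prod_iP_i(\theta_i)-\prod_i\langle P_i\rangle\Big|
\le q^{-1/2}\prod_i\|P_i\|.\label{poly}
\end{equation}
For $j\ge0$ let $B_j$ be Selberg's majorant of the indicator of
$[-\pi/2,\pi/2]$ \cite[Ch.~1]{Montgomery}. It is an even trigonometric
polynomial of degree less than $2^j$, with mean $1/2+2^{-j}$ over the
circle. Hence $|\hat B_j(m)|\le1/(\pi m)+2^{-j}$ for $m\ge1$. Its
coefficient of $X_m$ is $\hat B_j(m)-\hat B_j(m+2)$, so
$\|B_j\|\le4\cdot2^j$. Set $s(\theta)=\sgn\cos\theta$ and
\begin{align*}
S_j(\theta)&=B_j(\theta)-B_j(\pi-\theta),\\
E_j(\theta)&=B_j(\theta)+B_j(\pi-\theta)-1.
\end{align*}
Then $|s-S_j|\le E_j$, $S_0=0$ and $\langle S_j\rangle=0$. Also
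$\langle E_j\rangle\le4\cdot2^{-j}$ and $\|E_j\|\le9\cdot2^j$. For
$j\ge1$ the difference $D_j=S_j-S_{j-1}$ satisfies
$|D_j|\le G_j:=E_j+E_{j-1}$, with
\[
\langle D_j\rangle=0,\quad\langle G_j\rangle\le14\cdot2^{-j},\quad
\|D_j\|,\|G_j\|\le14\cdot2^j.
\]

Choose $n$ with $q^{1/4}/2<2^n\le q^{1/4}$. We expand the factors of
$\prod s(\theta_i)$ one after another. In a term that already contains
$D_{j_1},\dots,D_{j_{l-1}}$, we put $r=n-j_1-\dots-j_{l-1}\ge0$ and
write the $l$th factor as $D_1+\dots+D_r+(s-S_r)$. A term containing
$s-S_r$ is not expanded further.

This produces terms of two kinds. The first are products
$\prod_{i\le k}D_{j_i}(\theta_i)$ with $\sum j_i\le n$. By
(\ref{poly}), each has mean at most $14^k2^nq^{-1/2}$ in modulus. The
second are bounded pointwise by
$E_r(\theta_l)\prod_{i<l}G_{j_i}(\theta_i)$, where the indices sum to
exactly $n$. By (\ref{poly}) again, the mean of this bound is at most
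\[
14^k(2^{-n}+2^nq^{-1/2})\le3\cdot14^kq^{-1/4}.
\]
The total number of terms is
\[
\sum_{l=0}^k\binom nl\le7^k(8/7)^n\le7^k2^{n/5}\le7^kq^{1/20}.
\]
Allowing for the two excluded points in Lemma~1 gives (\ref{bias}).
Finally $E_n(\pi/2)\ge1$, so
$\Prob(\theta_\chi=\pi/2)\le\E E_n(\theta_\chi)\le17q^{-1/4}$. This
proves Lemma~2.

We can now prove Theorem~1. If $K$ is a field, Lemma~2 applies to
$\psi$ itself. Otherwise, by multiplicity one, $\psi=f(x_1)g(x_2)$
with $f$ and $g$ real, and we may order the factors so that $f$ has
non-quadratic character. An integer vector $h\ne0$ with a vanishing
component in $K$ satisfies $N\mid\det(h,ah)$. By irreducibility this
determinant is a nonzero integer, of size $O(|h|^2)$. So for small
$c_A$ the $h_i$ have distinct components in each factor. As $x_1$ and
$x_2$ are independent, (\ref{bias}) with $q=N$ also bounds the
correlations of $\sgn\,\psi$.

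The zeros of $\psi$ have density $O(N^{-1/4})$. This follows from
Lemma~2 unless $g$ has quadratic character. In that case $g$ is a
multiple of $\cos(2\pi\alpha x_2^2/N+\phi)$ with $\alpha\not\equiv0$,
which has at most two zeros because $N$ is an odd prime. Replacing
$\sgn\,\psi$ by $\sigma$ thus changes a correlation by $O(kN^{-1/4})$.
Expanding $\prod_i(1+s_i\sigma(Q+h_i))/2$ now gives (\ref{main}).

We turn to the statistics examined in \cite{KMW}. Let $n_c$ be the
number of positive clusters per site in percolation, approximately
$0.0176$ \cite{Ziff}. We count positive nodal domains; the same
statements hold for negative ones. Let $\Omega$ be a simple polygon
with two marked boundary points, and assign opposite signs to the two
boundary arcs. The {\it nodal line} in the window $Q+R\Omega$ is the
interface joining the marked points, with positive sites on one side
and negative sites on the other.

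{\it Theorem 2. Fix $\epsilon>0$. The following hold as $N\to\infty$,
uniformly over real non-exceptional Hecke eigenvectors.

(i) The number of positive nodal domains is
\[
n_cN^2+O(N^2/\log N).
\]

(ii) If $s\to\infty$ with $s\le(\log N)^{1-\epsilon}$, the number with
area at least $s$ is $N^2s^{1-\tau+o(1)}$, where $\tau=187/91$.

(iii) Let $R\to\infty$ with $R\le\log N$. The number of positive nodal
domains of the restriction to $Q+[0,R)^2$, centred at the percolation
mean and divided by $R$, has the same Gaussian limit as in
percolation.

(iv) Let $R\to\infty$ with $R\le(\log N)^{4/7-\epsilon}$. The
probability of a positive crossing of $Q+R\Omega$ between two given
boundary arcs tends to Cardy's value \cite{Cardy}. The rescaled nodal
line converges in law to chordal ${\rm SLE}_6$ in $\Omega$.}

All four parts rest on one observation. Let
$k_N=\lfloor c_0\log N\rfloor$, where $c_0>0$ is so small that
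$(2C)^{k_N}\le N^{1/10}$. Consider a procedure that reads at most
$k_N$ signs, at offsets from $Q$ of size at most $c_A\sqrt N$,
choosing each offset in the light of the earlier signs. It has at most
$2^{k_N}$ possible histories, and each is an event of the form in
(\ref{main}). {\it The law of its outcome is therefore within
$N^{-1/10}$ of that for percolation, in total variation.} In
particular, the entire picture in a window of side $\sqrt{k_N}$ is
asymptotically that of percolation.

Consider first the count. Let $\mathcal A$ be the area of the positive
domain containing $Q$, with $\mathcal A=0$ if $\sigma(Q)=-1$. The
number of domains with area at least $s\ge1$ is
\begin{equation}
N^2\,\E\big[\mathcal A^{-1};\ \mathcal A\ge s\big].\label{count}
\end{equation}
For percolation and $s=1$ this expectation is $n_c$. We can determine
$\min(\mathcal A,s+1)$ by reading at most $7s$ signs. Areas above
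$k_N/7$ contribute $O(1/k_N)$ to the expectation under either law,
which proves (i).

In percolation $\Prob(\mathcal A\ge s)=s^{-5/91+o(1)}$, by the one-arm
exponent \cite{LSW} and Kesten's scaling relation \cite{Kesten}. The
same then holds for $\psi$ when $s\le k_N/7$. The expectation in
(\ref{count}) is at most $\Prob(\mathcal A\ge s)/s$. For fixed
$0<\beta<\epsilon$ it is at least
$s^{-1-\beta}\Prob(s\le\mathcal A<s^{1+\beta})=s^{-96/91-\beta+o(1)}$.
Letting $\beta\to0$ proves (ii).

For (iii), let $\nu$ be the number of positive domains of the
restriction, and $\nu'$ the number with area at most
$s=(\log N)^{0.99}$. Under either law,
$\E(\nu-\nu')\le R^2s^{-96/91+o(1)}=o(R)$. In percolation
$(\nu-\E\nu)/R$ is asymptotically Gaussian \cite{Penrose}, and hence
so is $(\nu'-\E\nu')/R$. Its moments also converge, because flipping a
sign changes $\nu'$ by a bounded amount, so that the bounded
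differences inequality gives uniform Gaussian tails. Now $\nu'$ is a
sum of $R^2$ terms in $[0,1]$, each determined by reading at most $7s$
signs. Its $r$th moment therefore differs between the two laws by at
most $R^{2r}N^{-1/10}$, once $7rs\le k_N$. The method of moments gives
(iii).

For (iv) we follow the nodal line step by step, reading only the sites
it meets; this economical procedure is familiar from \cite{SS}. If a
site at distance $d$ from the boundary is read, then paths of both
signs run from its neighbourhood to distance $d-O(1)$. In percolation
this has probability $d^{-1/4+o(1)}$ \cite{SW}. The expected number of
sites read is thus at most $R^{7/4+o(1)}=o(k_N)$. If we stop after
$k_N$ readings, the line is complete with probability $1-o(1)$ for
percolation, and hence also for $\psi$. So the laws of the two lines
are $o(1)$ apart in total variation. Each crossing event is decided by
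such a line. For percolation, Smirnov proved Cardy's formula, and the
line converges to ${\rm SLE}_6$ in the uniform topology on curves
modulo reparametrization \cite{Smirnov,CN}. This completes the proof
of Theorem~2.

The spectrum of $U$ may be degenerate, so one should also ask about
eigenvectors outside the Hecke basis. The next theorem deals with
small and with large degeneracies. In the second case the windows can
be as large as a power of $N$.

{\it Theorem 3. (i) Let $\psi$ be any nonzero real combination of
$m=N^{o(1)}$ regular Hecke eigenvectors. Then its signs at any fixed
set of offsets from $Q$ are asymptotically independent and fair, and
it has $(n_c+o(1))N^2$ positive nodal domains.

(ii) Let $N\to\infty$ through a suitable set of primes of positive
density, and draw $\psi$ uniformly from the real unit sphere of any
eigenspace of $U$. If $R\le N^{1/4-\epsilon}$, the law of its signs in
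$Q+[0,R)^2$ is within $o(1)$ of percolation in total variation. Hence
the conclusions of Theorem~2(iii) and (iv) hold, for this random
$\psi$, whenever $R\to\infty$ with $R\le N^{1/4-\epsilon}$.}

At most $(N+1)^2/\mathrm{ord}(A)$ Hecke characters share an
eigenvalue, where $\mathrm{ord}(A)$ is the order of $A$ modulo $N$. So
if this order is $N^{2-o(1)}$, part (i) covers every real eigenvector
in the span of the regular ones.

To prove (i), work first over one field, with distinct shifts $h_i$.
Consider
\[
Y_i=\sum_{j\le m}\beta_{ij}\,2\cos\theta_{\chi_j}(x+h_i),\qquad
\sum_j\beta_{ij}^2=1.
\]
By (\ref{weyl}), a mixed moment of order $r$ changes by at most
$(2\sqrt m)^rq^{-1/2}=o(1)$ if the terms $2\cos\theta$ are replaced by
independent semicircular variables. After that replacement the $Y_i$
are independent, symmetric and uniformly subgaussian. They are also
log-concave with variance one, so their densities are uniformly
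bounded. Every subsequential limit of $(Y_i)$ therefore has
independent symmetric components without atoms. So the $Y_i$ rarely
vanish, and their signs become independent and fair, uniformly in the
$\beta_{ij}$.

This settles the case when $K$ is a field. Otherwise write
$\psi=\sum_jf_j(x_1)g_j(x_2)$, where the $f_j$ have distinct
characters. Some $g_j$ is not identically zero, and by the above it
vanishes at only $o(N)$ points. For all but $o(N)$ values of $x_2$, the
values $\psi(Q+h_i)$ are thus positive multiples of sums $Y_i$ in the
variable $x_1$, apart from $O(m)$ excluded points. The signs are again
asymptotically independent and fair. The count follows by truncating
(\ref{count}) at a large fixed area.

For (ii), take the primes modulo which all eigenvalues of $A$ lie in
$\mathbb F_N$ and have order at least $r_N=\sqrt N/\log N$. The first
condition has positive density, by Chebotarev's theorem. A prime
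$N\le X$ violating the second divides $\prod_{j\le r_X}\det(A^j-1)$.
This nonzero integer has $O(X/\log^2X)$ prime factors, so such primes
have density zero.

For our primes the Hecke group is $\mathbb F_N^*\times\mathbb F_N^*$,
and $\mathrm{ord}(A)$ divides $N-1$. So each eigenspace has dimension
$m\ge N-1$. It has a real orthogonal basis of product vectors $\psi_j$
with $\E\psi_j^2=1$. These are uniformly bounded, and a factor with
non-quadratic character equals $\pm2\cos\theta_\chi\sqrt{N/(N-1)}$
everywhere. Given the character of one factor, there are at most
$(N-1)/r_N$ choices for the other. Any given character therefore
occurs in a fraction $O(1/r_N)$ of the basis.

We may replace $\psi$ by a Gaussian vector whose covariance, given
$Q$, is
\[
\Gamma_{hh'}=\frac1m\sum_j\psi_j(Q+h)\psi_j(Q+h').
\]
The non-regular $\psi_j$ contribute $O(1/r_N)$. For $h\ne h'$, square
the remaining sum and average over $Q$. Each pair $j,j'$ gives a
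product of two averages. By (\ref{weyl}), each average is
$O(N^{-1/2})$ if its two characters differ, and it is $O(1)$
otherwise. Hence
\[
\E\Gamma_{hh'}^2
=O\Big(\frac1N+\frac1{r_N\sqrt N}+\frac1m+\frac1{r_N^2}\Big)
=O(r_N^{-2}).
\]
The same calculation, using $4\cos^2\theta=1+X_2(\theta)$, gives
$\E(\Gamma_{hh}-1)^2=O(1/r_N)$. Now $R^2=o(r_N)$. So for all but a
fraction $o(1)$ of the $Q$, every $\Gamma_{hh}$ in the window exceeds
$1/2$ and $\sum_{h\ne h'}\Gamma_{hh'}^2=o(1)$. Rescaling to unit
variances preserves the signs, and gives a covariance $1+Z$ with
$\mathrm{tr}\,Z=0$ and $\mathrm{tr}\,Z^2=o(1)$. The relative entropy
with respect to independent Gaussians is $-\frac12\log\det(1+Z)=o(1)$.
Pinsker's inequality completes the proof.

Finally, with many degrees of freedom our estimates reach the
macroscopic scale, even for individual Hecke eigenvectors. Let
$L\ge N^2$, and let the characteristic polynomial of $a$ be
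irreducible modulo $N$. Then $K$ is a field with $N^L$ elements.
Lemma~2 gives (\ref{main}) for any distinct offsets, with error
$C^kN^{-L/5}$. Take the section of a real non-exceptional Hecke
eigenvector through a random site, parallel to two coordinate axes.
Its signs are within $(2CN^{-1/5})^{N^2}$ in total variation of
percolation on the {\it entire} $N\times N$ torus.

These results show that conformally invariant nodal lines arise in a
deterministic quantum chaotic system, and that they do not require
random matrix spectral statistics. It remains open whether, for $L=2$,
the windows can be enlarged to the size of the torus, and whether the
same laws hold under a fixed nonlinear perturbation, as the
computations in \cite{KMW,KMW2} suggest.

\end{document}
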